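# The Fock–Goncharov conjecture and the generic basis for arbitrary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a skew-symmetrizable matrix with a reddening sequence. We prove that its upper cluster algebra commutes with specialization of coefficients, with no rank or convexity assumption. Hence, for any coefficients, the theta functions form a basis of the upper cluster algebra, and in the skew-symmetric case so do the generic Caldero–Chapoton functions. This proves the full Fock–Goncharov conjecture and the generic basis conjecture for all such $B$. The upper cluster algebra is moreover finitely generated and Gorenstein.

## 1. Introduction

Let $B$ be a skew-symmetrizable $n\times n$ integer matrix and $\Bbbk$ a field of characteristic $0$. A *coefficient system* consists of a ring $R=\Bbbk[q_1^{\pm1},\dots,q_m^{\pm1}]$, with $m\ge0$, and units $y_1,\dots,y_n\in R^\times$. We exclude only the case where the $k$th column of $B$ is zero and $y_k=-1$, since an exchange binomial then vanishes. These data define an upper cluster algebra
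$$U(B,y)=\bigcap_t R[x_{t,1}^{\pm1},\dots,x_{t,n}^{\pm1}],$$
where $t$ runs over all seeds.

This covers all geometric coefficients with inverted frozen variables, including the coefficient-free case. It also covers the fibres of the family $\mathcal A_{\rm prin}$ of [GHKK]. We write $U^{\rm pr}$ for the algebra with principal coefficients, where $R=\Bbbk[s_1^{\pm1},\dots,s_n^{\pm1}]$ and $y_j=s_j$.

Two conjectures predict bases.

* The *full Fock–Goncharov conjecture* ([FG], [GHKK, Definition 0.6]) says that the theta functions, indexed by all integral tropical points of the dual variety, form a basis of the upper cluster algebra.
* The *generic basis conjecture* ([GLS], [Pl], [CLS, Conjecture 1.1]) says that the generic Caldero–Chapoton functions form a basis. Plamondon's version concerns the upper cluster algebra, and that of [CLS] concerns the Caldero–Chapoton algebra.

For the upper cluster algebra some hypothesis is necessary. The standard one is that $B$ has a reddening (green-to-red) sequence.

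### Previous results

Under this hypothesis the following was known.

* Gross, Hacking, Keel and Kontsevich obtain the theta basis for principal coefficients, for very general fibres, and when some seed has all its exchange columns in a strictly convex cone [GHKK, Proposition 0.14].
* Qin obtains the generic basis when the extended exchange matrix has full rank [Q2]. He notes that very little is known without full rank or convexity [Q2, §1.2].
* Geiß, Labardini-Fragoso and Schröer obtain the generic basis for arbitrary geometric coefficients when $B$ comes from a surface with at least two marked points on the boundary [GLFS].
* Cheung, Magee, Mandel and Muller show that theta functions remain linearly independent after specialization [CMMM, Theorem 3.10]. This gives a basis of a subalgebra of $U(B,y)$. It settles the cases where the cluster algebra is known to equal the upper cluster algebra.
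* Li proves the full Fock–Goncharov conjecture for $SL_2$ on most closed surfaces with at least two punctures [Li].

The remaining problem was spanning: does the upper cluster algebra grow when the coefficients are specialized? For the Markov quiver, which has no reddening sequence, it does [MM, §7.1].

### New results

**Theorem A.** *Suppose $B$ has a reddening sequence. For every coefficient system the following hold.*

1. *The specialization $s_j\mapsto y_j$ induces an isomorphism*
$$U^{\rm pr}\otimes_{\Bbbk[s^{\pm1}]}R\ \xrightarrow{\ \sim\ }\ U(B,y).$$
2. *The algebra $U(B,y)$ is finitely generated, normal and Gorenstein. The cluster tori cover its spectrum outside a closed set of codimension at least $2$.*

**Corollary B.** *Suppose $B$ has a reddening sequence, and take any coefficient system.*

1. *The theta functions $\vartheta_g$, $g\in\mathbb Z^n$, form an $R$-basis of $U(B,y)$. Thus the full Fock–Goncharov conjecture holds.*
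2. *If $B$ is skew-symmetric, then for every non-degenerate potential the generic Caldero–Chapoton functions form an $R$-basis of $U(B,y)$. The Caldero–Chapoton algebra equals $U(B,y)$.*

These results apply to every marked surface except the once-punctured closed ones. They also apply to the cluster varieties of decorated $SL_N$-local systems on the punctured surfaces treated in [GS], and to the other families listed in [Q2, §1.2], with any coefficients. The Markov quiver shows that the hypothesis of Theorem A cannot be dropped.

The proof rests on a new property of $g$-vector fans. The space $\mathcal K=\ker B^T\subset\mathbb R^n$ is the space of gradings of the cluster algebra, so each cluster variable has a degree in $\mathcal K^*$.

**Theorem C.** *If $B$ has a reddening sequence, then every element of $\mathcal K^*$ is a non-negative combination of the degrees of the variables in a single cluster. Equivalently, every translate of $B\mathbb R^n$ meets the $g$-vector fan.*

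### The method

In full rank the upper cluster algebra is cut out by one seed and its neighbours [BFZ]. This fails in general. For the coefficient-free oriented $3$-cycle, put $f=(x_1+x_2+x_3)/(x_1x_2x_3)$. It is Laurent in the initial seed and its three neighbours. But the elements $z_i=x_if$ form a cluster, and $f=z_1z_2z_3/(z_1+z_2+z_3)$.

So a special fibre of $\operatorname{Spec}U^{\rm pr}$ can have divisors that are visible only from distant seeds. We must show that every divisor is visible from some seed.

We prove Theorem C in §3 by following the zero set of a family of convex functions. In §4 we show that $U^{\rm pr}$ is Cohen–Macaulay. In §5 we compute the valuation of a divisor of a fibre in every seed. In §6 we show that a divisor missing all cluster tori would contradict Theorem C. The main results follow in §7.

The degeneration in §4 follows an idea of [GHKK, §8], and §5 uses the log Calabi–Yau viewpoint of [GHK]. The use of minimizers in §3 is analogous to the largest lifts of Knutson and Tao [KT].

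## 2. Conventions and quoted results

Upper cluster algebras commute with extension of $\Bbbk$, so we assume that $\Bbbk$ is algebraically closed. Fix positive integers $\delta_j$ with $b_{ij}\delta_j=-b_{ji}\delta_i$. Write $[a]_+=\max(a,0)$, and let $e_i$ be the standard basis vectors.

### Seeds

The initial seed is $t_0$. A seed $t$ has an exchange matrix $B_t$ with columns $b_k$, a cluster $x_t$, and $c$-vectors $c_k$. We omit $t$ when it is clear, and primes refer to the seed $t'=\mu_kt$. The exchange relation is
$$x_kx_k'=y^{[c_k]_+}x^{[b_k]_+}+y^{[-c_k]_+}x^{[-b_k]_+}.$$
Put $\hat y_k=y^{c_k}x^{b_k}$. Our condition on $y$ ensures that $1+\hat y_k\ne0$. For either sign $\epsilon$ we have [FZ]
$$x_kx_k'\in R^\times\, x^{[-\epsilon b_k]_+}(1+\hat y_k^{\epsilon}),\tag{1}$$
$$\hat y_k'=\hat y_k^{-1},\qquad \hat y_j'=\hat y_j\,\hat y_k^{[\epsilon b_{kj}]_+}(1+\hat y_k^{\epsilon})^{-b_{kj}}\quad(j\ne k).\tag{2}$$

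These rules determine the cluster variables up to units of $R$. Hence any seed can serve as the initial one. Freezing some variables and adjoining them and their inverses to $R$ gives another coefficient system.

Let $L_t=R[x_t^{\pm1}]$ and let $K$ be the common fraction field. Thus $L_t$ is the Laurent ring in the $r=n+m$ variables $X=(x_1,\dots,x_n,q_1,\dots,q_m)$.

For $w\in\mathbb Z^n$ put $Y(w)=\prod_j\hat y_j^{\delta_jw_j}$. This is a scalar multiple of a monomial $X^{u(w)}$, which defines a linear map $u:\mathbb Q^n\to\mathbb Q^r$. Skew-symmetrizability gives
$$u(w)_k=-\delta_k\,(w\cdot b_k)\quad(k\le n),\qquad \sum_{k\le n}w_k\,u(w)_k=0.\tag{3}$$

Let $E_\epsilon$ be the linear involution of $\mathbb R^n$ that replaces $w_k$ by $-w_k+\sum_i[-\epsilon b_{ik}]_+w_i$ and fixes the other coordinates. From (2),
$$Y'(E_\epsilon w)=Y(w)\,(1+\hat y_k^\epsilon)^{\delta_k(w\cdot b_k)}.\tag{4}$$
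By (3), (4) and symmetry,
$$u(w)=0\iff u'(E_\epsilon w)=0.\tag{5}$$
So $E_\epsilon$ carries linear relations among the vectors $u(\cdot)$ to the same relations among the vectors $u'(\cdot)$.

### Gradings

For $\kappa\in\mathcal K$ put $\deg_\kappa x_{t_0,i}=\kappa_i$, and give $R$ degree $0$. All cluster variables are homogeneous, all $\hat y_{t,j}$ have degree $0$, and $U(B,y)$ is graded by $\mathcal K^*$. The vectors $\kappa^t=(\deg_\kappa x_{t,i})_i$ satisfy $\kappa^{t'}=E_\pm\kappa^t$. The map $\kappa\mapsto\kappa^t$ identifies $\mathcal K$ with $\ker B_t^T$.

### Quoted results

The following facts concern principal coefficients.

**(F1)** [FZ, NZ, GHKK] In any seed $t$, a cluster variable $z$ equals a Laurent monomial in $s$ times $x_t^{g}F(\hat y_t)$. Here $g=g_z^t$ and $F=F^t_z$ are its $g$-vector and $F$-polynomial with respect to $t$, and $F$ has constant term $1$. The $g$-vectors of a cluster form a basis of $\mathbb Z^n$, and so do the $c$-vectors of a seed.

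**(F2)** [Mu], [Q1, §5.1], [Q2, §2] A reddening sequence is a mutation sequence after which all $c$-vectors are non-positive. If $B$ has one, then so does every $B_t$. For each $t$ there are then seeds $t[1]$ and $t[-1]$ with the following property. The $g$-vectors and the $c$-vectors of $t[1]$ with respect to $t$ are $-e_1,\dots,-e_n$ in some order, and the same holds for $t$ with respect to $t[-1]$.

**(F3)** [CL], [Mu], [Q3, §3] Let $J\subset\{1,\dots,n\}$, and let $B_t^J$ be the corresponding principal submatrix. Restrict $g_z^t$ to $J$, and set the variables outside $J$ to zero in $F_z^t$. The result is the $g$-vector and $F$-polynomial of a cluster monomial $z_J$ for $B_t^J$. As $z$ runs through a cluster, the $z_J$ are monomials in a single cluster. In particular, $B_t^J$ has a reddening sequence if $B$ does.

**(F4)** [GHKK], see also [Q2, Appendix] If $B$ has a reddening sequence, the elements $s^c\vartheta_g$, for $(g,c)\in\mathbb Z^{2n}$, form a $\Bbbk$-basis of $U^{\rm pr}$. In a seed $t$, the element $s^c\vartheta_g$ is the monomial in $(x_t,s)$ with exponent $\Phi_t(g,c)$, times a polynomial in $\hat y_t$ with constant term $1$. Here $\Phi_{t_0}$ is the identity, and each $\Phi_t$ is a bijection of $\mathbb Z^{2n}$ that is linear on the cones of a finite rational fan.

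### Two elementary lemmas

A real valuation $\nu$ of $K/\Bbbk$ is *monomial* if the value of each $f\in L_t$ is the least value of its monomials in $X$. Equivalently, the initial forms of the $X_i$ are algebraically independent. This does not depend on $t$, because the product of the initial forms of $x_k$ and $x_k'$ is a nonzero Laurent polynomial in the other initial forms.

A *tropical point* is a family $w^t\in\mathbb R^n$ such that $w^{t'}=E_\epsilon w^t$ whenever $\epsilon\,(w^t\cdot b_k)\ge0$. By (1), tropical points are exactly the families $\nu(x_t)$ for monomial valuations $\nu$ vanishing on $R^\times$. The notion depends only on $B$.

**Lemma 2.1.** *If $B$ has a reddening sequence, then a tropical point with $w^t\ge0$ for all $t$ is zero.*

*Proof.* Use principal coefficients, and let $\nu$ be the corresponding monomial valuation. The cluster variable $z_i$ with $g$-vector $-e_i$ contains the monomial $x_i^{-1}$. Hence $0\le\nu(z_i)\le-\nu(x_i)\le0$. ∎

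**Lemma 2.2.** *In a seed $t$, let $I$ be a set of indices with $b_{ij}=0$ for all $i,j\in I$. Write $f\in U(B,y)$ as $\sum_{a\in\mathbb Z^I}f_ax^a$, where $f_a$ does not involve the $x_i$ with $i\in I$. Then $f_a$ is divisible in $L_t$ by $\prod_{i\in I}(1+\hat y_i)^{[-a_i]_+}$.*

*Proof.* The exchange binomials $P_i$, for $i\in I$, involve none of the variables indexed by $I$. Fix $a$ and mutate at all $i$ with $a_i<0$. In the new seed, $f_a\prod_{a_i<0}P_i^{a_i}$ is one coefficient of the expansion of $f$ in the variables indexed by $I$. It is therefore a Laurent polynomial. ∎

**From now on $B$ has a reddening sequence.**

## 3. Convex functions and the cluster complex

In this section we use principal coefficients. For each $t$, a monomial valuation $\nu$ is freely determined by its values on $x_t$ and $s$. By (F1) it is equally determined by its values on $x_t$ and $\hat y_t$. The vectors $\xi^t=\nu(\hat y_t)$ satisfy
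$$\xi_k'=-\xi_k,\qquad \xi_j'=\xi_j+[b_{kj}]_+\xi_k-b_{kj}\min(0,\xi_k)\quad(j\neq k).\tag{6}$$

Let $\mathcal T$ be the set of families $\xi=(\xi^t)$ satisfying (6). Each seed gives a chart $\mathcal T\cong\mathbb R^n$. Put
$$\Delta_t=\{\xi:\xi^t\ge0\},\qquad \Delta=\bigcup_t\Delta_t.$$
On a cone $\Delta_{t}$, the coordinates of any other seed are the pairings of $\xi^t$ with that seed's $c$-vectors with respect to $t$ [FZ, Proposition 3.13]. So (F2) gives
$$\Delta_{t[-1]}=\{\xi:\xi^t\le0\},\tag{7}$$
and on this cone $\xi^{t[-1]}$ is a permutation of $-\xi^t$.

Call a function $\mu:\mathcal T\to\mathbb R$ *admissible* if, as a function of $\nu$, it can be written as
$$\mu=-\sum_z\rho_z\,\nu(z)-\sum_j\gamma_j\,\nu(s_j).\tag{8}$$
Here the first sum runs over finitely many cluster variables, $\rho_z\ge0$, and $\gamma_j\in\mathbb R$. Call $\mu$ *strict* if it has such an expression with $\rho_z>0$ for all $z$ in some cluster.

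Let $\phi_z^t(\xi)=\max_a(-a\cdot\xi^t)$, where $a$ runs over the exponents of $F_z^t$. By (F1), expression (8) equals $\sum\rho_z\phi^t_z$ plus a linear function of $\nu(x_t)$ and $\xi^t$. It depends only on $\xi$ exactly when the terms in $\nu(x_t)$ cancel. Hence, in any one chart, the admissible functions are exactly the functions
$$\mu(\xi)=\sum_z\rho_z\phi_z^t(\xi)-\beta\cdot\xi^t,\qquad\text{where}\quad B_t\beta=\sum_z\rho_zg_z^t.\tag{9}$$
They are convex, positively homogeneous and piecewise linear in every chart.

We need three examples.

* For $\kappa\in\mathcal K$, put $\ell_\kappa(\xi)=\sum_j\delta_j\kappa^t_j\xi^t_j$. By (4) this is independent of $t$. It is admissible with $\rho=0$.
* If $\det B\ne0$, each cluster variable $z$ determines a unique admissible function $h_z$ with $\rho_z=1$ and all other $\rho$'s zero. In a seed containing $z$, it is a nonzero linear function.
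* For a seed $t$, take $\rho$ to be the sum of the indicator functions of the clusters $t$ and $t[1]$, and take $\beta=0$ in chart $t$. This gives a strict admissible function $\mu^t\ge0$ that vanishes on $\Delta_t$.

Write $Z(\mu)$ for the zero set of $\mu$.

**Proposition 3.1.** *If $\mu$ is admissible, strict and non-negative, then $Z(\mu)\subset\Delta_t$ for some $t$.*

*Proof.* We use induction on $n$. The case $n=0$ is trivial.

**Step 1. No coordinate $\xi_k^t$ takes both signs on $Z(\mu)$.**

Let $\nu_1,\nu_2$ be monomial valuations at which $\mu$ vanishes. Let $\nu_1+_t\nu_2$ be the monomial valuation obtained by adding their values on $x_t$ and $s$. Every cluster variable $z$ is Laurent in the seed $t$, so
$$(\nu_1+_t\nu_2)(z)\ge\nu_1(z)+\nu_2(z).$$
Since $\mu\ge0$, formula (8) forces equality whenever $\rho_z>0$. By strictness, equality holds on a whole cluster, and this cluster does not depend on $t$.

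A monomial valuation is determined by its values on one cluster and on $s$. Hence $\nu_1+_t\nu_2$ is independent of $t$, and so equality holds for every cluster variable. By (1) it also holds for $1+\hat y_{t,k}$. With $a_i=\nu_i(\hat y_{t,k})$, this says
$$\min(0,a_1+a_2)=\min(0,a_1)+\min(0,a_2).$$
Therefore $a_1a_2\ge0$.

**Step 2. If $Z(\mu)$ contains a nonzero point $\eta\in\Delta$, then the proposition holds for $\mu$.**

Choose $t$ with $\eta\in\Delta_t$, and work in chart $t$. The set $J=\{j:\eta_j=0\}$ is a proper subset of the indices. Fix $\xi$ and take $\tau>0$ small. Since $F_z^t$ has constant term $1$, the maximum defining $\phi^t_z(\eta+\tau\xi)$ is attained at an exponent supported on $J$. Also $\beta\cdot\eta=-\mu(\eta)=0$. Thus (9) and (F3) give
$$0\le\tau^{-1}\mu(\eta+\tau\xi)=\sum_z\rho_z\phi_{z_J}(\xi_J)-\beta\cdot\xi .$$
This holds for all $\xi$, so $\beta$ is supported on $J$. The right side is therefore a function $\mu_J(\xi_J)\ge0$.

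The rows of (9) indexed by $J$ give $B_t^J\beta_J=\sum\rho_z\,g^t_z|_J$. Both $g$-vectors and the functions $\phi$ are additive over the factors of a cluster monomial. So $\mu_J$ is admissible for $B_t^J$.

It is also strict. Indeed, let $z$ run through a cluster on which $\rho>0$. The $z_J$ are monomials in one cluster, and their $g$-vectors span $\mathbb R^J$. So every variable of that cluster occurs in some $z_J$.

By induction, $Z(\mu_J)$ lies in the cone of some seed for $B_t^J$. Let $t_1$ be obtained from $t$ by the same mutations, all of which are at indices in $J$.

Let $\xi\in Z(\mu)$. Since $\phi_z^t(\xi)\ge\phi_{z_J}(\xi_J)$, we have $0=\mu(\xi)\ge\mu_J(\xi_J)\ge0$. Hence $\xi^{t_1}_j\ge0$ for $j\in J$. By (6), mutations in $J$ do not change the coordinates of $\eta$. So $\eta_i^{t_1}>0$ for $i\notin J$, and Step 1 gives $\xi_i^{t_1}\ge0$. Thus $Z(\mu)\subset\Delta_{t_1}$.

**Step 3. The general case.**

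We may assume that $Z(\mu)$ contains a point $\eta\ne0$. We first find an admissible function $h$ that is nonzero and linear in some chart and satisfies $h(\eta)\le0$.

* If $\det B=0$, take $h=\pm\ell_\kappa$ for some $\kappa\ne0$.
* If $\det B\ne0$, then $\mu=\sum\rho_zh_z$. Since $\mu(\eta)=0$, some $h_z$ will do.

By (7), $\Delta$ contains both the positive and the negative orthant of every chart. So $h(\eta_0)<0$ for some point $\eta_0$ of some cone $\Delta_t$.

For $0\le\tau\le1$ put $\mu_\tau=(1-\tau)\mu^t+\tau\mu$. In a fixed chart, choose a finite complete fan of pointed cones on which $\mu^t$, $\mu$ and $h$ are linear. Let $G$ be a set of generators of its rays. Define
$$\lambda(\tau)=\min\left\{\frac{\mu_\tau(g)}{-h(g)}:\ g\in G,\ h(g)<0\right\},\qquad \psi_\tau=\mu_\tau+\lambda(\tau)h.$$
Then $\lambda$ is continuous and non-negative. Each $\psi_\tau$ is admissible, strict and non-negative, and vanishes at some element of $G$.

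Let $A$ be the set of $\tau$ for which $\psi_\tau$ vanishes at an element of $G\cap\Delta$. Let $A'$ be the set of $\tau$ for which it vanishes at an element of $G\setminus\Delta$. These sets are closed and cover $[0,1]$. By Step 2 they are disjoint.

We have $\psi_0(\eta_0)=\lambda(0)h(\eta_0)\le0$, so $\eta_0\in Z(\psi_0)$. Step 2 gives $0\in A$. Since $[0,1]$ is connected, $1\in A$, and Step 2 gives $Z(\psi_1)\subset\Delta$.

Finally, $\psi_1(\eta)=\lambda(1)h(\eta)\le0$, so $\eta\in Z(\psi_1)\subset\Delta$. Now apply Step 2 to $\mu$. ∎

**Proof of Theorem C.** Let $\theta\in\mathcal K^*$. In chart $t_0$, the equations
$$\ell_\kappa(\xi)=\theta(\kappa)\qquad(\kappa\in\mathcal K)$$
define a nonempty affine subspace. The function $\mu^{t_0}$ is convex, piecewise linear and non-negative, so it attains its minimum on this subspace at some point $\eta$.

By linear programming duality there is a multiplier $\kappa\in\mathcal K$ such that $\eta$ minimizes $\mu^{t_0}-\ell_\kappa$ on all of $\mathbb R^n$. By homogeneity the minimum is $0$. This function is admissible and strict, so Proposition 3.1 gives $\eta\in\Delta_t$ for some $t$. Then
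$$\theta=\sum_j\delta_j\,\eta^t_j\,\deg x_{t,j},$$
and the coefficients are non-negative.

The second formulation follows because $\deg z$ is the image of $g^{t_0}_z$ in $\mathcal K^*=\mathbb R^n/B\mathbb R^n$. ∎

## 4. Principal coefficients

**Proposition 4.1.** *The algebra $U^{\rm pr}$ is finitely generated and Cohen–Macaulay.*

*Proof.* For a Laurent polynomial $f$ in the initial seed, let $\deg_sf$ be the highest total degree in $s$ of its monomials. Put $D(g)=\deg_s\vartheta_g$ and $|c|=\sum c_j$.

The valuation $-\deg_s$ is monomial and takes the value $-1$ on each $\hat y_{t_0,j}$. By (7) it is positive on all $\hat y_{t,j}$ for $t=t_0[-1]$. By (F4), the initial forms of the basis elements $s^c\vartheta_g$ are then distinct monomials of the seed $t$. Hence
$$\deg_s\sum a_{g,c}\,s^c\vartheta_g=\max_{a_{g,c}\ne0}\big(|c|+D(g)\big),\tag{10}$$
and $D$ is linear on the cones of a finite rational fan. Lemma 2.2 with $I=\{i\}$ gives $D(g)\ge[-g_i]_+$.

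Consider the subalgebra
$$\mathcal R=\bigoplus_{N\ge0}\big\{f\in U^{\rm pr}\cap\Bbbk[x^{\pm1},s]:\deg_sf\le N\big\}\,T^N\ \subset\ U^{\rm pr}[T].$$
Suppose $\sum a_{g,c}s^c\vartheta_g$ is polynomial in $s$. For a componentwise minimal $c$ that occurs, the monomial $s^cx^g$ cannot cancel. So all $c$ that occur are non-negative.

Together with (10), this shows that $\mathcal R$ is a free module over $\Bbbk[s_1T,\dots,s_nT]$. A basis is given by the elements $\vartheta_gT^N$ with $(g,N)$ in
$$\Gamma=\{(g,N)\in\mathbb Z^{n+1}:N\ge D(g)\}.$$
Setting $s=0$ identifies $\mathcal R/(s_1T,\dots,s_nT)$ with the span of the monomials $x^gT^N$, for $(g,N)\in\Gamma$. Thus $\Gamma$ is a monoid. It is the set of lattice points in a finite union of rational polyhedral cones, so it is finitely generated and saturated. By Hochster's theorem, $\Bbbk[\Gamma]$ is Cohen–Macaulay [BH, Theorem 6.3.5].

Give $x_i$ degree $1$, give $s_j$ degree $-\sum_ib_{ij}$, and give $T$ a large degree $C$. Then $\vartheta_gT^N$ is homogeneous of degree $\sum g_i+CN$, and $g_i\ge-N$ on $\Gamma$. So $\mathcal R$ is positively graded, with $\Bbbk$ in degree $0$.

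The quotient of $\mathcal R$ by the homogeneous regular sequence $s_1T,\dots,s_nT$ is finitely generated and Cohen–Macaulay. Hence $\mathcal R$ has both properties. So does its localization $U^{\rm pr}[T^{\pm1}]$, and therefore so does $U^{\rm pr}$. ∎

## 5. The valuation of a divisor

Fix a coefficient system and put
$$S=U^{\rm pr}\otimes_{\Bbbk[s^{\pm1}]}R.$$
Inverting a cluster in $U^{\rm pr}$ gives the Laurent ring of that cluster. Hence $S[x_t^{-1}]=L_t$. The exchange binomials remain nonzero under specialization, so the maps $S\to L_t\subset K$ all agree. They define the specialization map $\iota:S\to U(B,y)$.

**In §5 and §6 we assume that $S$ is a domain.** Then $\iota$ is injective, and $S$ has fraction field $K$.

Fix a prime $\mathfrak p\subset S$ of height one. Let $\mathcal O$ be the localization of the normalization of $S$ at a prime over $\mathfrak p$. It is a discrete valuation ring. Denote its valuation by $v$, a uniformizer by $\pi$, and its residue field by $k(v)$.

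The field $k(v)$ is finite over the fraction field of $S/\mathfrak p$. Choose $f_2,\dots,f_r\in S$ whose residues form a transcendence basis of $k(v)$. Then $d\pi,df_2,\dots,df_r$ is a basis of $\Omega^1_{\mathcal O/\Bbbk}$.

We use the volume form and the $2$-form of a seed:
$$\Omega=\bigwedge_{i=1}^r d\log X_i,\qquad \omega_t=\sum_k\delta_k\,d\log x_k\wedge\Big(d\log y^{c_k}+\tfrac12\sum_ib_{ik}\,d\log x_i\Big).$$
The contraction of $\omega_t$ with $x_k\partial/\partial x_k$ is $\delta_k\,d\log\hat y_k$. Under mutation, $\Omega$ changes only by a sign, and $\omega_t$ changes only by a constant combination of the forms $d\log q_i\wedge d\log q_j$. This is the standard invariance from [GSV, FG], and it follows by substituting (1) and (2).

**Lemma 5.1.** *For $h_1,\dots,h_r\in S$, the form $dh_1\wedge\dots\wedge dh_r$ lies in $S\,\Omega$. If $r\ge2$, so does $\omega_t\wedge dh_3\wedge\dots\wedge dh_r$.*

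*Proof.* Lift the $h_i$ to $U^{\rm pr}\otimes_\Bbbk R$, and take differentials treating the elements $s_j/y_j$ as constants. In every seed, $\Omega$ is the logarithmic volume form up to sign, and $\omega_t$ has constant coefficients in the logarithmic basis. So the quotient of either form by $\Omega$ is Laurent in every seed. It therefore lies in $U^{\rm pr}\otimes_\Bbbk R$. Now set $s_j/y_j=1$. ∎

**Proposition 5.2.** *Fix a seed, put $w_i=v(x_i)\ge0$, and grade $L_t$ by $w$, with $R$ in degree $0$.*

1. *There is an irreducible $p\in L_t$ of degree $0$ such that, for every $f\in L_t$ with homogeneous components $f_a$,*
$$v(f)=\min_a\,(a+\operatorname{ord}_pf_a).$$
2. *If $u(w)\ne0$, one can take $p=X^{u_0}-\zeta$. Here $\zeta\in\Bbbk^\times$, and $u_0$ is the primitive vector on the ray of $u(w)$.*

*Proof.* (1) Let $\mathcal M$ be the free $\mathcal O$-module with basis $d\log\pi,df_2,\dots,df_r$. It contains $d\log h$ for every $h\in K^\times$. Let $\mathcal N\subset\mathcal M$ be the submodule with basis $d\log X_1,\dots,d\log X_r$.

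By Lemma 5.1, the derivation
$$\partial h=\frac{dh\wedge df_2\wedge\dots\wedge df_r}{\Omega}$$
preserves $S$. Seidenberg's theorem [Se] says that a derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure. So $\partial$ preserves $\mathcal O$. Since
$$\Omega=\frac{\pi}{\partial\pi}\,d\log\pi\wedge df_2\wedge\dots\wedge df_r,$$
we obtain
$$\operatorname{length}(\mathcal M/\mathcal N)=1-v(\partial\pi)\le1.\tag{11}$$

The associated graded ring of $v$ on $K$ is $k(v)[\bar\pi^{\pm1}]$. There is an isomorphism
$$\mathcal M/\pi\mathcal M\cong k(v)\,d\log\bar\pi\oplus\Omega^1_{k(v)/\Bbbk}$$
which sends $d\log h$ to the logarithmic differential of the initial form of $h$. So the rank of a family of forms $d\log h$ modulo $\pi$ equals the transcendence degree of the corresponding initial forms.

Consider the homomorphism $L_t\to k(v)[\bar\pi^{\pm1}]$ that sends each $X_i$ to its initial form. Its kernel is a homogeneous prime, of height at most $1$ by (11). If the kernel were zero, $v$ would be monomial. But $v$ vanishes on $R^\times$ and is non-negative on all cluster variables, so Lemma 2.1 would make $v$ trivial.

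Hence the kernel is generated by a homogeneous irreducible element $p$. After multiplying by a monomial, we may assume that $p$ has degree $0$. Then $v(p)\ge1$, and $v(h)=\deg h$ for every homogeneous $h$ not divisible by $p$.

In the expression $dp=\sum_i(X_i\,\partial p/\partial X_i)\,d\log X_i$, some coefficient is not divisible by $p$, because the hypersurface $p=0$ is generically smooth. That coefficient is a unit of $\mathcal O$. So $dp$ is part of a basis of $\mathcal N$, and the class of $dp/p$ generates a submodule of $\mathcal M/\mathcal N$ of length $v(p)$.

By (11), $v(p)=1$, the length of $\mathcal M/\mathcal N$ is exactly $1$, and $\mathcal M=\mathcal N+\mathcal O\,d\log p$. Thus the initial form of $p$ is transcendental over the initial forms of the $X_i$.

Write each nonzero $f_a$ as $p^{k_a}h_a$ with $p\nmid h_a$. Then $v(f_a)=a+k_a$. Terms of equal value have distinct exponents $k_a$, so their initial forms cannot cancel. This proves (1).

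(2) Put $u=u(w)$. By (3), $v(X^u)=0$ and $r\ge2$. Each $d\log X_i$ differs from $v(X_i)\,d\log\pi$ by a form that is regular on $\mathcal O$. Hence
$$\omega_t\in d\log\pi\wedge d\log X^u+\Omega^2_{\mathcal O/\Bbbk}.$$
Since the length in (11) is $1$, the form $\Omega$ is regular on $\mathcal O$. By Lemma 5.1, the wedge product of $\omega_t$ with any $r-2$ of the forms $df_i$ is regular. Taking residues shows that the class of $X^u$ in $k(v)$ has zero differential.

So the class of $X^{u_0}$ is a constant $\zeta\in\Bbbk^\times$. The irreducible element $X^{u_0}-\zeta$ is then divisible by $p$. ∎

## 6. Every divisor meets a cluster torus

**Proposition 6.1.** *Some cluster has no variable in $\mathfrak p$.*

*Proof.* Choose a seed with the fewest variables of positive valuation, and suppose that this number is not zero. Freeze the variables of valuation $0$ and absorb them into $R$. By minimality, every unfrozen variable in every seed of the new pattern has positive valuation.

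By (F3), the new exchange matrix has a reddening sequence. Freezing does not change $L_t$ or $u(w)$, so Proposition 5.2 remains valid. The new upper cluster algebra contains $S$.

From now on $B$, $n$, $\mathcal K$ and all seeds refer to the new pattern, and $U$ is its upper cluster algebra. Thus $n\ge1$, and
$$w_i=v(x_i)\ge1\quad\text{for all $i$, in every seed.}\tag{12}$$

For a seed with $u(w)\ne0$, define
$$I=\{i:\ u(e_i)\in\mathbb Q_{>0}\,u(w)\ \text{ and }\ v(1+\hat y_i)>0\}.$$
Let $\mathbf 1_I$ be the indicator vector of $I$, and define $\sigma\ge0$ by $u(\mathbf 1_I)=\sigma\,u(w)$. Call the seed *excessive* if $u(w)\ne0$ and $\sigma<1$. If $u(w)=0$, put $I=\emptyset$.

**Step 1. No seed is excessive.**

Suppose $t$ is excessive, and put $w^\circ=w-\mathbf 1_I$. Then $u(w^\circ)=(1-\sigma)u(w)$. By (3), the numbers $w^\circ\cdot b_k$, and $b_{ik}$ for $i\in I$, are positive multiples of $w\cdot b_k=v(\hat y_k)$.

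Let $t'=\mu_kt$, and choose $\epsilon$ with $\epsilon\,(w\cdot b_k)\ge0$. We claim that $t'$ is excessive and that $(w^\circ)'=E_\epsilon w^\circ$.

*Case 1: $v(1+\hat y_k)\le0$.* Then $v(1+\hat y_k^\epsilon)=0$, so $w'=E_\epsilon w$ by (1). By (5), $u'(w')\ne0$.

Let $i\in I$. Then $i\ne k$ and $\epsilon b_{ik}\ge0$. Therefore
$$E_\epsilon e_i=e_i,\qquad \hat y_i'=\hat y_i(1+\hat y_k^\epsilon)^{-b_{ki}}.$$
Either $b_{ki}=0$ or $v(\hat y_k^\epsilon)>0$. In both cases $\hat y_i'$ has residue $-1$, as $\hat y_i$ does. With (5), this gives $i\in I'$.

The reverse mutation also falls under Case 1, and the argument for $I\subset I'$ did not use excessiveness. So $I'=I$. Then (5) gives $\sigma'=\sigma$, and the claim follows.

*Case 2: $v(1+\hat y_k)>0$.* Then $w\cdot b_k=0$, and $p=X^{u_0}-\zeta$ divides the nonzero squarefree element $1+\hat y_k$. Hence $v(1+\hat y_k)=1$, and $u(e_k)=c\,u(w)$ for some $c\ne0$. By (1),
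$$w'=E_\epsilon w+e_k=E_\epsilon(w-e_k).$$
We have $k\in I$ exactly when $c>0$, and in that case $c\le\sigma<1$. So for either sign of $c$, the vector $u(w-e_k)=(1-c)u(w)$ is a positive multiple of $u(w)$. By (5), $u'(w')\ne0$.

Let $i\ne k$ lie in $I\cup I'$. Since $v(\hat y_k)=v(\hat y_k')=0$, formula (3) gives $b_{ik}=0$. So $E_\epsilon e_i=e_i$ and $\hat y_i'=\hat y_i$. By (5), $i$ lies in both $I$ and $I'$.

Since $e_k=E_\epsilon(-e_k)$, formula (5) also shows that $k\in I'$ exactly when $c<0$. For either sign of $c$ we obtain
$$\mathbf 1_{I'}=E_\epsilon(\mathbf 1_I-e_k).$$
Hence $(w^\circ)'=E_\epsilon w^\circ$, and $1-\sigma'=(1-\sigma)/(1-c)>0$. This proves the claim.

It follows that all seeds are excessive and that $w^\circ$ is a nonzero tropical point. By (12) it is non-negative in every seed. This contradicts Lemma 2.1.

Now let $\mathcal C\subset\mathcal K^*$ be the set of degrees of the homogeneous elements $f\in U$ with $v(f)=0$.

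**Step 2. The set $\mathcal C$ spans $\mathcal K^*$.**

First, some seed has $u(w)\ne0$. Indeed, by (12) and Lemma 2.1 the family $w$ is not a tropical point. So $a=v(1+\hat y_k)$ is positive for some seed and some $k$. Then $\hat y_k$ is not constant, so $u(e_k)\ne0$. Also $w'=E_+(w-ae_k)$. By (5), $u(w)$ and $u'(w')$ cannot both vanish.

Work in a seed with $u(w)\neq0$. The element $p=X^{u_0}-\zeta$ has degree $0$ for every grading in $\mathcal K$, because all the $\hat y_j$ do. By Proposition 5.2(1), $v(f)$ is the minimum of the valuations of the $\mathcal K^*$-homogeneous components of $f$.

Suppose that an integral $\kappa\in\mathcal K$ vanishes on $\mathcal C$. The corresponding action of $\Bbbk^\times$ on $K$ preserves $v$, so it induces an action on $k(v)$. This action fixes the residue of every element of $U$, and in particular of every element of $S$. The field $k(v)$ is algebraic over the field generated by these residues, so all orbits in $k(v)$ are finite.

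On the other hand, the residue of $x_i/p^{w_i}$ is a nonzero eigenvector of weight $\deg_\kappa x_i$. Hence $\kappa=0$. Since $\mathcal C$ consists of rational points, it spans $\mathcal K^*$.

**Step 3. For each seed $t$ there is a nonzero $\kappa_t\in\mathcal K$ that is non-negative on the cluster $x_t$ and non-positive on $\mathcal C$.**

If $u(w)=0$, put $\alpha=0$. Otherwise put $\alpha=1/\sigma$, which lies in $(0,1]$ by Step 1. Let
$$\kappa=w-\alpha\mathbf 1_I.$$
Then $u(\kappa)=0$, so $\kappa\in\ker B_t^T$ by (3). By (12), $\kappa\ge0$.

Suppose that $\kappa=0$. Then $I$ contains every index and $w=(1,\dots,1)$. For each $k$ we have $v(\hat y_k)=0$, so (3) gives $b_{ik}=0$ for all $i$. The exchange relation now gives $w_k'=v(1+\hat y_k)-w_k=0$, contrary to (12). So $\kappa\ne0$.

Let $f\in U$ be homogeneous, and write $f=\sum_{a\in\mathbb Z^I}f_ax^a$ as in Lemma 2.2. Each term is $w$-homogeneous of degree $\deg_\kappa f+\alpha\sum a_i$. Also $p$ divides $1+\hat y_i$ for every $i\in I$. So Lemma 2.2 and Proposition 5.2 give
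$$v(f_ax^a)\ \ge\ \deg_\kappa f+\alpha\sum_{i\in I}a_i+\sum_{i\in I}[-a_i]_+\ \ge\ \deg_\kappa f.$$
Thus $v(f)=0$ implies $\deg_\kappa f\le0$. We take $\kappa_t$ to be the grading whose vector in the seed $t$ is $\kappa$.

**Step 4. Conclusion.**

Let $\theta$ be the sum of a finite subset of $\mathcal C$ that spans $\mathcal K^*$. By Step 3, $\theta(\kappa_t)<0$ for every seed $t$.

By Theorem C, there is a seed $t$ with $\theta=\sum a_i\deg x_{t,i}$ and all $a_i\ge0$. For this seed, $\theta(\kappa_t)\ge0$. This is a contradiction. ∎

## 7. Proofs of the main results

**Proof of Theorem A.** We specialize one coefficient at a time. For $0\le i\le n$, consider the coefficient system
$$R_i=R[s_{i+1}^{\pm1},\dots,s_n^{\pm1}],\qquad (y_1,\dots,y_i,s_{i+1},\dots,s_n).$$
Let $S_i$ be the corresponding ring from §5. Then
$$S_0=U^{\rm pr}\otimes_\Bbbk R,\qquad S_i=S_{i-1}/(s_i-y_i),\qquad S_n=S.$$
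We show by induction that each $S_i$ is a finitely generated Cohen–Macaulay domain. For $i=0$ this is Proposition 4.1.

Assume the statement for $S_{i-1}$. Then $S_i$ is finitely generated and Cohen–Macaulay, and its associated primes come from height-one primes of $S_{i-1}$. By Proposition 6.1 for $S_{i-1}$, each associated prime avoids some cluster.

Suppose that $f\ne0$ lies in the kernel of the specialization map $\iota$ of $S_i$. Then for every $t$, a power of $\prod_jx_{t,j}$ annihilates $f$. The annihilator of $f$ lies in an associated prime, and this prime would meet every cluster. That is impossible. So $\iota$ is injective and $S_i$ is a domain.

Thus $S$ is a Cohen–Macaulay domain, and so it is the intersection of its localizations at height-one primes. By Proposition 6.1, each of these localizations contains some $L_t$. Therefore
$$U(B,y)=\bigcap_tL_t\ \subset\ \bigcap_{\operatorname{ht}\mathfrak p=1}S_{\mathfrak p}=S\ \subset\ U(B,y).$$
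This proves (1) and finite generation.

By Proposition 6.1, the union of the cluster tori is a smooth open set whose complement has codimension at least $2$. So $S$ is normal, by Serre's criterion. The form $\Omega$ trivializes the canonical bundle on this open set. Hence the canonical module of $S$ is free, and $S$ is Gorenstein. ∎

**Proof of Corollary B.** By Theorem A, every $\Bbbk[s^{\pm1}]$-basis of $U^{\rm pr}$ specializes to an $R$-basis of $U(B,y)$. Part (1) follows from (F4).

For part (2), the reddening sequence makes the Jacobian algebra finite-dimensional. So each $g\in\mathbb Z^n$ is the $g$-vector of exactly one generically $\tau^-$-reduced component $Z_g$ [Pl]. Let $F_{Z_g}$ be its generic $F$-polynomial.

By mutation invariance ([DWZ, Lemma 5.2], [Pl], [GLFS, §5.3]), the elements $s^cx^gF_{Z_g}(\hat y)$ have the form described in (F4) in every seed. Qin proves that any such family is a basis of $U^{\rm pr}$ [Q2, Theorems 1.2.1 and 1.2.3].

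The specializations of the elements $x^gF_{Z_g}(\hat y)$ are the generic Caldero–Chapoton functions, up to units of $R$ [GLFS, §§2, 4]. They therefore form an $R$-basis of $U(B,y)$.

Finally, every Caldero–Chapoton function lies in $U(B,y)$, by [DWZ, Lemma 5.2]. So the Caldero–Chapoton algebra equals $U(B,y)$. ∎

**Remark.** Theorem A(1) and Corollary B also hold over $\Bbbk\mathbb P$ for an arbitrary coefficient semifield $\mathbb P$. The group $\mathbb P$ is torsion-free, so $y_1,\dots,y_n$ generate a lattice $P\subset\mathbb P$. The ring $\Bbbk\mathbb P$ is free over $\Bbbk P$, so this extension of scalars commutes with the intersection that defines the upper cluster algebra.
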